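\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Stable rank and real rank]{The stable rank and real rank of
$C^*$-algebras of finite nuclear dimension and of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
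\newcommand{\dimnuc}{\operatorname{dim}_{\mathrm{nuc}}}

\begin{document}

\begin{abstract}
We show that if a separable $C^*$-algebra has finite nuclear dimension, then
either its stable rank is infinite, or its stable rank and real rank are given
by explicit formulas in terms of its finite dimensional representations, up to
the distinction between the two lowest values. This extends formulas of Brown
for CCR algebras, and applies to virtually polycyclic groups and to arbitrary
homeomorphisms of finite dimensional spaces. We prove the same formulas for
almost connected groups, which need be neither amenable nor of type~I. If $G$
is connected and noncompact and $k=\dim\Hom(G,\R)$, then $C^*(G)$ has real rank
$\max\{1,k\}$. Its stable rank is $\lfloor k/2\rfloor+1$ if $k\geq2$, and at
most $2$ otherwise. Up to that last ambiguity, this answers a question of
Rieffel for connected Lie groups. The proofs combine the separation of short
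orbits from long ones, due to Hirshberg and Wu, with a Baire category argument
which makes it possible to discard ideals without changing the ranks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable rank and real rank, defined by Rieffel \cite{Rieffel} and by Brown and
Pedersen \cite{BP}, are the oldest noncommutative versions of covering
dimension. For a compact metrizable space $X$ we have
$\sr(C(X))=\lfloor\dim(X)/2\rfloor+1$ and $\RR(C(X))=\dim(X)$. They are hard to
compute for algebras with many ideals, since the rank of an extension can
exceed the ranks of both the ideal and the quotient. Rieffel asked how the
stable rank of $C^*(G)$ can be computed from the structure of a Lie group $G$
(\cite[Question 4.14]{Rieffel}), and Kaniuth \cite{Kaniuth} raised the
corresponding problem for real rank.

After work of Sheu \cite{Sheu}, the stable rank was computed by Sudo and Takai
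for simply connected nilpotent Lie groups and for simply connected solvable
Lie groups of type~I (\cite{ST1,ST2}). Sudo \cite{Sudo} studied amenable Lie
groups of type~I, Archbold and Kaniuth \cite{AK} studied both ranks for
nilpotent locally compact groups, and Belti\c{t}\u{a} and Belti\c{t}\u{a}
\cite{BB} found the real rank for exponential groups. In the abstract setting,
Brown \cite{Brown} computed both ranks for CCR algebras which have finite
topological dimension or only finite dimensional irreducible representations;
see also \cite{Nistor,Thiel} for the behavior of the ranks in extensions.

As far as we know, the problem has remained open for general connected Lie
groups, and even for simply connected solvable ones. Outside the type~I
setting there is no composition series with continuous trace subquotients to
work with. The same difficulty arises for polycyclic groups and for crossed
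products by non-free actions. These algebras are known to have finite nuclear
dimension (\cite{EW,HW17,HW}). In the absence of elementary subquotients, that
condition is now known to be equivalent to $\mathcal Z$-stability
(\cite{OpenAI}), but here finite dimensional representations may even be dense
in the spectrum.

Our aim is to show that in all these cases only the finite dimensional
representations matter. For a separable $C^*$-algebra $A$, let $\Prim_n(A)$ be
the space of its $n$-dimensional irreducible representations, and let $d_n(A)$
be its covering dimension, taken to be $0$ if the space is empty. Put
\begin{equation}\label{eq:sr}
 s(A)=\sup_n\left\lceil\frac{\lfloor d_n(A)/2\rfloor}{n}\right\rceil+1,
 \qquad
 r(A)=\sup_n\left\lceil\frac{d_n(A)}{2n-1}\right\rceil .
\end{equation}
We prove in Theorem~\ref{thm:main} that if $A$ has finite nuclear dimension
and every nonzero unital quotient of $A$ has a tracial state, then
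\begin{equation}\label{eq:main}
 s(A)\leq\sr(A)\leq\max\{2,s(A)\},\qquad
 r(A)\leq\RR(A)\leq\max\{1,r(A)\}.
\end{equation}
If the condition on traces fails, the stable rank is infinite. This yields
formulas for virtually polycyclic groups and for homeomorphisms (see
Corollaries~\ref{cor:polycyclic} and~\ref{cor:homeo}). We also show that
$\RR(A)\leq\dimnuc(A)$ with no condition on traces (see
Proposition~\ref{prop:RRnuc}).

The estimates \eqref{eq:main} hold as well for the $C^*$-algebra of any second
countable almost connected group (see Theorem~\ref{thm:groups}). If $G$ is
connected and noncompact, and $k$ is the dimension of the space of continuous
homomorphisms $G\to\R$, they give
\[
 \RR(C^*(G))=\max\{1,k\},\qquad
 \max\{2,\sr(C^*(G))\}=\max\{2,\lfloor k/2\rfloor+1\}
\]
(see Corollary~\ref{cor:connected}). This settles the problem for real rank.
For stable rank it settles it when $k\geq2$, and for all simply connected
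solvable Lie groups (see Corollary~\ref{cor:solvable}). For the remaining
connected groups we show that the stable rank is $1$ or $2$, and we do not
determine which of the two occurs.

Let us outline the argument. It is modeled on the way Hirshberg and Wu treat
non-free homeomorphisms and flows in \cite{HW17,HW}. They divide the space at a
threshold for the period. Below the threshold, the crossed product has a
concrete description, which gives an estimate independent of the threshold.
Above it, the orbits are long enough to behave like free ones for the purpose
at hand. For us, the dimension of an irreducible representation takes the
place of the period. Below any threshold, Brown's theorem bounds the ranks by
$s(A)$ and $r(A)$. Above the threshold $2(\dimnuc(A)+2)^3$, we find a positive
element so small that a copy of it fits into the cokernel of every column
$(v_1,v_2)^T$. We call such elements \emph{movable}. For Lie groups, the long
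part consists of the nonconstant orbits of certain linear flows, and we obtain
movable elements from the tubes used in \cite{HW}.

The two parts have to be joined differently. In \cite{HW} this is done with a
quasicentral approximate unit, and the two estimates are added, whereas we
need their maximum. We observe that the elements which lie in the closed left
ideal generated by a generic tuple form a two-sided ideal, which can be
factored out at no cost. A single movable element makes this ideal nonzero. By
Zorn's lemma, it is therefore enough to find one nonzero movable element in
each quotient which has a long part, and no composition series is needed.

Some of the ingredients have precedents. Perturbing a tuple in a direction
orthogonal to its range is the method behind the estimates
$\sr(A\otimes\mathcal K)\leq2$ and $\RR(A\otimes\mathcal K)\leq1$ in
\cite{Rieffel,BE}. The repeated removal of small pieces in
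Section~\ref{sec:large} follows an idea of Robert and Tikuisis \cite{RT}. Our
removable ideals are close to the conditions on extensions studied in
\cite{Brown,Thiel}, and Proposition~\ref{prop:tube} is related to the stability
of crossed products by free flows, proved in \cite{HSWW}.

\section{Preliminaries}

We write $\widetilde A$ for the algebra obtained by adjoining a new unit to
$A$, whether or not $A$ is unital. Ideals are closed and two-sided unless
otherwise stated, so that $\widetilde A/I$ is the unitization of $A/I$.

A tuple $v=(v_1,\dots,v_k)$ in $\widetilde A$ is \emph{unimodular} if
$v^*v=\sum_jv_j^*v_j$ is invertible, or equivalently, if its entries generate
$\widetilde A$ as a left ideal. By definition, $\sr(A)\leq k$ if the unimodular
tuples are dense in $\widetilde A^k$, and $\RR(A)\leq k-1$ if the unimodular
self-adjoint tuples are dense in $(\widetilde A_{\mathrm{sa}})^k$. Neither rank
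increases on passing to an ideal or a quotient (\cite{Rieffel,EH}).

For positive matrices $a,b$ over a $C^*$-algebra, we write $a\precsim b$ for
Cuntz subequivalence, $[a]$ for the class of $a$ in the Cuntz semigroup, and
$\her(b)$ for the hereditary subalgebra generated by $b$. We have
$[x^*x]=[xx^*]$ and $[a]=\sup_{\eps>0}[(a-\eps)_+]$. Moreover
$[a+b]\leq[a]+[b]$, with equality if $ab=0$, and $a\precsim b$ whenever
$a\in\her(b)$. For $\gamma>0$ we use the function
\[
 g_\gamma(t)=\max\{0,1-t/\gamma\}.
\]
Three known results will be needed.

\begin{lem}[{\cite[Proposition 2.4]{Rordam}}]\label{lem:rordam}
If $a\precsim b$ and $\eps>0$, then there are $\gamma>0$ and a rectangular
matrix $x$ such that $x^*x=(a-\eps)_+$ and $xx^*\in\her((b-\gamma)_+)$. \qed
\end{lem}

In the Cuntz semigroup, write $x\leq_sy$ if $(l+1)x\leq ly$ for some integer
$l\geq1$.

\begin{thm}[{\cite[Theorem 1.3]{Robert}}]\label{thm:robert}
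Suppose $\dimnuc(A)\leq m$. If $x,y_0,\dots,y_m$ are elements of the Cuntz
semigroup of $A$ and $x\leq_sy_i$ for all $i$, then $x\leq y_0+\dots+y_m$. \qed
\end{thm}

The third is Glimm's lemma. It follows from Kadison's transitivity theorem and
the projectivity of $C_0((0,1])\otimes M_N$.

\begin{lem}\label{lem:glimm}
If $A$ has an irreducible representation of dimension at least $N$, then $A$
contains $N$ nonzero positive elements which are pairwise orthogonal and Cuntz
equivalent. \qed
\end{lem}

Finally, recall from \cite{WZ} that nuclear dimension does not increase on
passing to a quotient or to the unitization.

\section{Movable elements in algebras with large representations}
\label{sec:large}

This section deals with the long part of an algebra of finite nuclear
dimension. We show that one irreducible representation of sufficiently large
dimension produces a nonzero element of the following kind.

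\begin{defn}\label{def:movable}
An element $q\in A_+$ is \emph{movable} if for any $v_1,v_2\in\widetilde A$ and
any $\delta>0$ there are $r_1,r_2\in A$ such that
\[
 \|r_1^*r_1+r_2^*r_2-q\|<\delta,\qquad
 \|r_1^*v_1+r_2^*v_2\|<\delta,\qquad
 \|r_1^2+r_2^2\|<\delta .
\]
\end{defn}

The first two conditions say that the column $r$ carries $q$ into the
approximate cokernel of the column $v$. The third will allow us to perturb $v$
by self-adjoint elements.

In the next two lemmas, $B$ is a unital $C^*$-algebra with $\dimnuc(B)\leq m$,
every nonzero quotient of which has a tracial state. We fix $q\in B_+$, write
$u=[1]$ and $p=[q]$, and assume that
\begin{equation}\label{eq:small}
 2(m+2)^3p\leq u .
\end{equation}

\begin{lem}\label{lem:step}
Let $z\in M_2(B)_+$, and suppose that $2u\leq[z]+u+Cp$ for an integer $C$ with
$0\leq C\leq(m+2)^3$. Then for any $\eps>0$ there are $y,z'\in M_2(B)_+$ such
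that
\begin{enumerate}
\item $[y]+[z']\leq[z]$;
\item $[z]\leq[z']+(m+1)(m+2)p$;
\item $[(q-\eps)_+]\leq_s[y]$.
\end{enumerate}
\end{lem}

\begin{proof}
Doubling the hypothesis and using \eqref{eq:small}, we get
\begin{equation}\label{eq:four}
 4u\leq2[z]+3u .
\end{equation}
If $z$ were not full, then $4[1]\leq3[1]$ would hold in a nonzero quotient of
$B$, which is incompatible with the existence of a tracial state there. So $z$
is full, and $3u\leq L[z]$ for some integer $L\geq1$. By induction,
\eqref{eq:four} gives $(j+3)u\leq2j[z]+3u$ for all $j\geq0$. Taking $j=L$, we
obtain $Lu\leq3L[z]$.

Set $b=q\otimes1_{m+2}$. Then $4[b]\leq u$ by \eqref{eq:small}, and so
\[
 (3L+1)[b]\leq4L[b]\leq Lu\leq3L[z].
\]
Thus $[b]\leq_s[z]$, and Theorem~\ref{thm:robert} gives
$b\precsim z\otimes1_{m+1}$. Apply Lemma~\ref{lem:rordam}, and divide the
resulting matrix into $m+1$ blocks of two rows each. This gives
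$x_0,\dots,x_m\in M_{2,m+2}(B)$ with
\[
 \sum_{i=0}^mx_i^*x_i=(b-\eps/2)_+,\qquad x_ix_i^*\in\her(z).
\]
Put $w=\sum_ix_ix_i^*\in\her(z)$. As $x_i^*x_i\leq b$ and $x_ix_i^*\leq w$, we
have
\[
 [w]\leq(m+1)(m+2)p,\qquad [(b-\eps/2)_+]\leq(m+1)[w].
\]
By Lemma~\ref{lem:rordam} again, there is $\gamma>0$ such that
$y=(w-\gamma)_+$ satisfies
\[
 (m+2)[(q-\eps)_+]=[(b-\eps)_+]\leq(m+1)[y].
\]
This proves (3).

Let $g=g_\gamma(w)$ and $z'=gzg$. Since $1-g\in\her(w)\subset\her(z)$, both $y$
and $z'$ lie in $\her(z)$. They are orthogonal because $yg=0$, and this proves
(1). Finally,
\[
 z\leq2z^{1/2}g^2z^{1/2}+2z^{1/2}(1-g)^2z^{1/2},
\]
so $[z]\leq[z']+[w]$, which proves (2).
\end{proof}

\begin{lem}\label{lem:compare}
If $z\in M_2(B)_+$ satisfies $2u\leq[z]+u+2p$, then $q\precsim z$.
\end{lem}

\begin{proof}
Fix $\eps>0$, and put $z_0=z$ and $C_i=2+i(m+1)(m+2)$. Note that
$C_i\leq(m+2)^3$ for $i\leq m$. Suppose $i\leq m$ and $2u\leq[z_i]+u+C_ip$.
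Applying Lemma~\ref{lem:step} to $z_i$, we get elements $y_i$ and $z_{i+1}$,
and by part (2) we have $2u\leq[z_{i+1}]+u+C_{i+1}p$. In this way we obtain
$y_0,\dots,y_m$ with $\sum_i[y_i]\leq[z]$ and $[(q-\eps)_+]\leq_s[y_i]$ for all
$i$. By Theorem~\ref{thm:robert}, $(q-\eps)_+\precsim z$. Since $\eps$ was
arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:large}
Suppose that $\dimnuc(A)\leq m$, and that every nonzero unital quotient of $A$
has a tracial state. If $A$ has an irreducible representation of dimension at
least $2(m+2)^3$, then it contains a nonzero movable element.
\end{prop}

\begin{proof}
A nonzero quotient of $B=\widetilde A$ either has a character or is a unital
quotient of $A$. In both cases it has a tracial state. By
Lemma~\ref{lem:glimm}, there is a nonzero positive contraction $q\in A$
satisfying \eqref{eq:small}. We claim that $q$ is movable.

Let $v=(v_1,v_2)^T$ be a column over $B$, and let $\delta>0$. In $M_2(B)$, put
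\[
 h=vv^*+q\otimes1_2,\qquad z=g_\delta(h).
\]
Since $z+h$ is invertible and $[vv^*]=[v^*v]\leq u$, we have
$2u\leq[z]+u+2p$. By Lemmas~\ref{lem:compare} and~\ref{lem:rordam}, there is a
column $r=(r_1,r_2)^T$ with $r^*r=(q-\delta)_+$ and $rr^*\in\her(z)$. In
particular $\|r^*r-q\|\leq\delta$. Also $r_j^*r_j\leq q$, and so $r_j\in A$.

The column $r$ is a limit of columns of the form $zx$, and
$zhz\leq\delta z^2$. Hence $r^*hr\leq\delta r^*r\leq\delta$. It follows that
\[
 \|r^*v\|^2=\|r^*vv^*r\|\leq\delta,\qquad
 \|r_j^2\|^2=\|r_j^*(r_j^*r_j)r_j\|\leq\|r_j^*qr_j\|\leq\delta .
\]
As $\delta$ was arbitrary, this proves the claim.
\end{proof}

\section{From movable elements to removable ideals}

The results of this section hold for all $C^*$-algebras. Fix $k\geq2$. To treat
the two ranks together, we let $E(A)$ stand throughout for one of the two real
Banach spaces $\widetilde A^k$ and $(\widetilde A_{\mathrm{sa}})^k$. For any
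ideal $I$, the map $E(A)\to E(A/I)$ is surjective, hence open. Thus small
perturbations in $E(A/I)$ lift to small perturbations in $E(A)$.

\begin{defn}
An ideal $I$ of $A$ is \emph{removable} if every $v\in E(A)$ whose image in
$E(A/I)$ is unimodular is a limit of unimodular elements of $E(A)$.
\end{defn}

\begin{lem}\label{lem:generic}
If $A$ contains a nonzero movable element, then it has a nonzero removable
ideal.
\end{lem}

\begin{proof}
For $v\in E(A)$, let $Z(v)$ be the set of states $\omega$ of $\widetilde A$
with $\omega(v^*v)=0$. Then $v$ is unimodular if and only if $Z(v)$ is empty.
For $a\in A$ and $\eta>0$, put
\[
 O(a,\eta)=\{v\in E(A)\mid\omega(a^*a)<\eta\text{ for all }\omega\in Z(v)\}.
\]
This set is open, by compactness of the state space. Let $I$ be the set of all
$a\in A$ such that $O(a,\eta)$ is dense for every $\eta>0$. We show that $I$ is
an ideal, that it is removable, and that it contains the square root of every
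movable element.

By the Baire category theorem, $a\in I$ if and only if there is a residual set
of $v\in E(A)$ such that $\omega(a^*a)=0$ for all $\omega\in Z(v)$. The left
kernel of a state is a closed left ideal, and a countable intersection of
residual sets is residual. Hence $I$ is a closed left ideal of $\widetilde A$.
Conjugation by a unitary $w\in\widetilde A$ is a homeomorphism of $E(A)$ which
carries $O(a,\eta)$ onto $O(waw^*,\eta)$. So $w^*Iw=I$, and $Iw=wI\subset I$.
Since the unitaries span $\widetilde A$, it follows that $I$ is two-sided.

Now suppose that $v$ is unimodular modulo $I$. Choose $c>0$ so that
$v^*v\geq2c$ modulo $I$. Then $a=((2c-v^*v)_+)^{1/2}$ belongs to $I$, and
$v^*v+a^*a\geq2c$. For all $v'$ near $v$ we have $v'^*v'+a^*a\geq c$, and so
$\omega(a^*a)\geq c$ for all $\omega\in Z(v')$. If in addition $v'$ lies in the
dense set $O(a,c)$, then $Z(v')$ must be empty. Thus $I$ is removable.

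Finally, let $q$ be movable, let $v\in E(A)$ and let $\eta,t>0$. Choose
$\delta\in(0,1)$ with $\delta/t+2\delta<\eta$, and take $r_1,r_2$ as in
Definition~\ref{def:movable} for $v_1,v_2$ and $\delta$. Define $v'\in E(A)$ by
\[
 v_j'=v_j+t(r_j+r_j^*)\quad(j=1,2),\qquad v_j'=v_j\quad(j>2).
\]
Then $\|v_j'-v_j\|\leq2t(\|q\|+1)^{1/2}$ for all $j$, and
\[
 \sum_{j=1}^2r_j^*v_j'
 =\sum_{j=1}^2r_j^*v_j+t\sum_{j=1}^2r_j^*r_j+t\Big(\sum_{j=1}^2r_j^2\Big)^*.
\]
Any $\omega\in Z(v')$ annihilates the left-hand side, by the Cauchy--Schwarz
inequality. Therefore $t\,\omega(q)\leq\delta+2t\delta$, and
$v'\in O(q^{1/2},\eta)$. As $t$ can be arbitrarily small, $q^{1/2}\in I$.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $A$ be a $C^*$-algebra, and let $B$ range over the quotients of $A$ which
contain no nonzero movable element. Then
\[
 \sr(A)\leq\max\{2,\sup_B\sr(B)\},\qquad
 \RR(A)\leq\max\{1,\sup_B\RR(B)\}.
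\]
\end{prop}

\begin{proof}
It suffices to show, for each $k\geq2$ and each of the two meanings of $E$,
that if the unimodular tuples are dense in $E(B)$ for all such $B$, then they
are dense in $E(A)$.

The zero ideal is removable. Let $J$ be the closure of the union of a chain of
removable ideals $I_\lambda$, and let $v$ be unimodular modulo $J$. Then
$1-\sum_jx_jv_j\in J$ for some $x_j\in\widetilde A$. This element has distance
less than $1$ from some $I_\lambda$, so $v$ is unimodular modulo $I_\lambda$.
Hence $J$ is removable. By Zorn's lemma, there is a maximal removable ideal
$I$. Put $B=A/I$.

Suppose $J\supset I$ is an ideal such that $J/I$ is removable in $B$. A tuple
which is unimodular modulo $J$ can then be perturbed so as to be unimodular
modulo $I$, and perturbed again so as to be unimodular. So $J$ is removable,
and $J=I$. By Lemma~\ref{lem:generic}, $B$ contains no nonzero movable element.
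The unimodular tuples are therefore dense in $E(B)$. Lifting perturbations, we
see that the tuples which are unimodular modulo $I$ are dense in $E(A)$, and
each of them is a limit of unimodular tuples.
\end{proof}

\section{Algebras with only finite dimensional representations}

We turn to the short part. For separable $A$, the space $\Prim_n(A)$ is locally
compact, Hausdorff and second countable. It is the spectrum of an
$n$-homogeneous subquotient of $A$. The numbers $s(A)$ and $r(A)$ were defined
in \eqref{eq:sr}.

\begin{thm}[{\cite{Brown}}]\label{thm:brown}
If $B$ is separable and all its irreducible representations are finite
dimensional, then $\sr(B)=s(B)$ and $\RR(B)=r(B)$. \qed
\end{thm}

\begin{cor}\label{cor:criterion}
Let $A$ be separable. Suppose that every quotient of $A$ which has an infinite
dimensional irreducible representation contains a nonzero movable element.
Then $A$ satisfies \eqref{eq:main}.
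\end{cor}

\begin{proof}
The lower bounds follow by applying Theorem~\ref{thm:brown} to the homogeneous
subquotients of $A$. Let $B$ be a quotient with no nonzero movable element. By
hypothesis, Theorem~\ref{thm:brown} applies to $B$. Since $\Prim_n(B)$ is a
closed subset of $\Prim_n(A)$, we get $\sr(B)\leq s(A)$ and $\RR(B)\leq r(A)$.
The upper bounds now follow from Proposition~\ref{prop:reduce}.
\end{proof}

\section{The main result}

We can now put the two parts together.

\begin{thm}\label{thm:main}
Let $A$ be a separable $C^*$-algebra of finite nuclear dimension. If every
nonzero unital quotient of $A$ has a tracial state, then
\[
 s(A)\leq\sr(A)\leq\max\{2,s(A)\},\qquad
 r(A)\leq\RR(A)\leq\max\{1,r(A)\}.
\]
Otherwise, $\sr(A)=\infty$.
\end{thm}

\begin{proof}
In the first case, the hypotheses pass to all quotients of $A$. The conclusion
follows from Proposition~\ref{prop:large} and Corollary~\ref{cor:criterion}.

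In the second case, let $B$ be a nonzero unital quotient with no tracial state.
It is nuclear, so it has no normalized $2$-quasitrace (\cite{Haagerup}), and
hence $M_n(B)$ is properly infinite for some $n$ (\cite{BH}). By
\cite[Proposition 6.5 and Theorem 6.1]{Rieffel}, $M_n(B)$ and $B$ have infinite
stable rank, and so does $A$.
\end{proof}

The condition on traces holds whenever $A$ is the closed linear span of a group
of unitaries which is amenable as a discrete group. Indeed, this property
passes to quotients, and a state which is fixed under conjugation by the group
is a trace.

\begin{cor}\label{cor:polycyclic}
Let $G$ be an infinite virtually polycyclic group. Then
\begin{align*}
 \RR(C^*(G))&=\max\{1,r(C^*(G))\},\\
 \max\{2,\sr(C^*(G))\}&=\max\{2,s(C^*(G))\}.
\end{align*}
\end{cor}

\begin{proof}
The group is amenable, and $C^*(G)$ has finite nuclear dimension by
\cite[Theorem A]{EW}. So Theorem~\ref{thm:main} applies. By \cite{Scarparo},
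the $C^*$-algebra of an infinite, finitely generated elementary amenable group
does not have real rank zero.
\end{proof}

\begin{cor}\label{cor:homeo}
Let $T$ be a homeomorphism of a compact metrizable space $X$ of finite covering
dimension, and let $X_n$ be the set of points of least period $n$. Then
$A=C(X)\rtimes_T\Z$ satisfies \eqref{eq:main}, with $d_n(A)=\dim(X_n)+1$
whenever $X_n\neq\varnothing$, and $d_n(A)=0$ otherwise. In particular, if $T$
has a periodic point, then
\[
 \RR(C(X)\rtimes_T\Z)
 =\max_{X_n\neq\varnothing}\left\lceil\frac{\dim(X_n)+1}{2n-1}\right\rceil .
\]
\end{cor}

\begin{proof}
The nuclear dimension of $A$ is finite by \cite[Theorem 5.1]{HW17}. The
unitaries of $C(X)$ and the unitary implementing $T$ generate a solvable group
whose span is dense. So Theorem~\ref{thm:main} applies. The $n$-homogeneous
subquotient of $A$ is $C_0(X_n)\rtimes\Z$. Its spectrum is $(X_n/\Z)\times\T$,
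which is locally homeomorphic to $X_n\times\R$.
\end{proof}

Theorem~\ref{thm:main} says nothing about the real rank in the presence of a
unital quotient without traces. We do not know whether the formula persists
there, but the following bound always holds.

\begin{prop}\label{prop:RRnuc}
For any separable $C^*$-algebra $A$, we have $\RR(A)\leq\dimnuc(A)$.
\end{prop}

\begin{proof}
We may assume that $A$ is unital and that $m=\dimnuc(A)$ is finite. Let
$A_\infty=\prod_nA/\bigoplus_nA$. By \cite[Proposition 2.2]{Robert}, there are
algebras $C_i=\prod_nF_{i,n}/\bigoplus_nF_{i,n}$, with each $F_{i,n}$ finite
dimensional, and completely positive contractive order zero maps
$\psi_i\colon A\to C_i$ and $\varphi_i\colon C_i\to A_\infty$, for
$i=0,\dots,m$, such that $\sum_i\varphi_i\psi_i$ is the inclusion
$A\subset A_\infty$. Put $h_i=\varphi_i\psi_i(1)$, so that $\sum_ih_i=1$. Each
$\varphi_i\psi_i$ is dominated by a unital homomorphism in the completely
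positive order. By Arveson's Radon--Nikodym theorem, $h_i$ commutes with $A$,
and $\varphi_i\psi_i(a)=h_ia$ for $a\in A$.

Let $a_0,\dots,a_m\in A$ be self-adjoint, and let $\eps>0$. The elements
$t_i=\psi_i(1)$ and $b_i=\psi_i(a_i)$ commute, as $\psi_i$ has order zero. By
Lin's theorem that almost commuting self-adjoint matrices are close to
commuting ones, uniformly in the size (\cite{Lin}), they have commuting
self-adjoint lifts. Taking the sign of the lift of $b_i$, with the sign of $0$
defined as $1$, we obtain a self-adjoint unitary $\sigma_i\in C_i$ which
commutes with $t_i$ and $b_i$ and satisfies $\sigma_ib_i=|b_i|$. Put
$y_i=\varphi_i(\sigma_it_i)$, a self-adjoint contraction.

Since $\varphi_i$ has order zero, $\varphi_i(1)$ commutes with its range, and
$\varphi_i(x)\varphi_i(x')=\varphi_i(1)\varphi_i(xx')$. Hence $y_i$ commutes
with $h_i$, we have $y_i^2=h_i^2$, and
\[
 h_ia_iy_i=h_iy_ia_i=\varphi_i(1)\varphi_i(t_i|b_i|)\geq0 .
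\]
As $h_i$ is a positive contraction commuting with $a_i+\eps y_i$, this gives
\[
 (a_i+\eps y_i)^2\geq h_i(a_i+\eps y_i)^2\geq\eps^2h_i^3 .
\]
With $\alpha=1/(m+1)$, we have $t^3\geq3\alpha^2t-2\alpha^3$ for $t\geq0$, and
so $\sum_ih_i^3\geq\alpha^2$. Thus $\sum_i(a_i+\eps y_i)^2$ is invertible in
$A_\infty$. Lifting the $y_i$ to sequences of self-adjoint contractions, we
find a unimodular self-adjoint tuple in $A$ within $\eps$ of
$(a_0,\dots,a_m)$.
\end{proof}

\section{Movable elements associated to a tube}

We now describe a second source of movable elements, which needs no assumption
on dimension or on traces. Let $(\phi_t)_{t\in\R}$ be a flow on a locally
compact second countable Hausdorff space $Y$, and let $Y^\R$ be its set of
fixed points.

\begin{lem}\label{lem:tube}
For any $y_0\in Y\setminus Y^\R$, there are an open neighborhood $O$ of $y_0$,
a number $\tau>0$ and a bounded continuous function $\theta\colon Y\to\R$ such
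that $\theta(\phi_t(y))=\theta(y)+t$ whenever $y\in O$ and $|t|\leq\tau$.
\end{lem}

\begin{proof}
The point $y_0$ lies in the interior of a tube (\cite{BLR}; see
\cite[Section 3]{HW}). That is, there are a compact set $S$ containing $y_0$
and a number $\tau>0$ such that $(y,t)\mapsto\phi_t(y)$ is a homeomorphism from
$S\times[-2\tau,2\tau]$ onto a neighborhood of $y_0$. Extend the coordinate $t$
from this compact neighborhood to a bounded continuous function $\theta$. Let
$O$ be the set of interior points of the tube at which $|\theta|<\tau$.
\end{proof}

\begin{prop}\label{prop:tube}
Let $A$ be a $C^*$-algebra, let $\rho\colon C_0(Y)\to M(A)$ be a nondegenerate
homomorphism, and let $(W_t)_{t\in\R}$ be a strictly continuous one-parameter
group of unitaries in $M(A)$ with $W_t\rho(f)W_t^*=\rho(f\circ\phi_t)$. If
$\rho$ does not vanish on $C_0(Y\setminus Y^\R)$, then $A$ contains a nonzero
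movable element.
\end{prop}

\begin{proof}
Using a partition of unity, we find $O$, $\tau$ and $\theta$ as in
Lemma~\ref{lem:tube}, and $f\in C_c(O)$ with $\rho(f)\neq0$. Choose $b\in A$
with $d=\rho(f)b\neq0$, and put $q=dd^*$. Extend $\rho$ to $C_b(Y)$, and
consider the unitaries $u_\lambda=\rho(e^{i\lambda\theta})$. For
$|t|\leq\tau$, we have $\theta\circ\phi_t=\theta+t$ on the support of
$f\circ\phi_t$, and therefore
\[
 W_tu_\lambda d=e^{i\lambda t}u_\lambda W_td .
\]
Given $a\in A$ and $\eps>0$, choose $g\in C_c((-\tau,\tau))$ such that
$\|a-\int g(t)aW_t\,dt\|<\eps$. Then
\[
 \|au_\lambda q^{1/2}\|=\|au_\lambda d\|
 \leq\eps\|d\|+\|a\|\,\Big\|\int e^{i\lambda t}g(t)W_td\,dt\Big\| .
\]
The last integral tends to $0$ as $\lambda\to\infty$, by the Riemann--Lebesgue
lemma for Banach space valued functions. We conclude that
\begin{equation}\label{eq:disperse}
 \lim_{\lambda\to\infty}\|au_\lambda q^{1/2}\|=0\qquad\text{for all }a\in A .
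\end{equation}

Now let $v_j=c_j+a_j$, with $c_j\in\C$ and $a_j\in A$, for $j=1,2$. Choose a
unit vector $\mu\in\C^2$ with $\overline{\mu_1}c_1+\overline{\mu_2}c_2=0$, and
put $r_j=\mu_ju_\lambda q^{1/2}$. Then $r_1^*r_1+r_2^*r_2=q$, while
\[
 r_1^*v_1+r_2^*v_2
 =q^{1/2}u_\lambda^*(\overline{\mu_1}a_1+\overline{\mu_2}a_2),\qquad
 r_j^2=\mu_j^2u_\lambda q^{1/2}u_\lambda q^{1/2}.
\]
These elements tend to $0$ by \eqref{eq:disperse}. So $q$ is movable.
\end{proof}

\begin{cor}\label{cor:flow}
Let $A=C_0(Y)\rtimes\R$, and let $d=\dim(Y^\R)+1$, with $d=0$ if there are no
fixed points. Then
\[
 \max\{1,\RR(A)\}=\max\{1,d\},\qquad
 \max\{2,\sr(A)\}=\max\{2,\lfloor d/2\rfloor+1\}.
\]
\end{cor}

\begin{proof}
The algebra $C_0(Y^\R)\rtimes\R\cong C_0(Y^\R\times\R)$ is a quotient of $A$.
By Proposition~\ref{prop:tube}, any quotient of $A$ with no nonzero movable
element factors through it. Apply Proposition~\ref{prop:reduce} and
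Theorem~\ref{thm:brown}.
\end{proof}

\section{Lie groups}

In this section, we find the flows required by Proposition~\ref{prop:tube}
inside an arbitrary Lie group. All groups are assumed second countable. Recall
that a real Lie algebra is \emph{compact} if it is the direct sum of an abelian
Lie algebra and a compact semisimple one. A connected Lie group with compact
Lie algebra is isomorphic to $\R^j\times K$ for some compact group $K$.

\begin{lem}\label{lem:lie}
Let $\mathfrak h$ be a finite dimensional real Lie algebra which is not
compact. Then there are an abelian subalgebra $V$ and an element
$X\in\mathfrak h$ such that $0\neq[X,V]\subset V$.
\end{lem}

\begin{proof}
Suppose first that some $\ad X$ has an eigenvalue which is not purely
imaginary. Replacing $X$ by $-X$ if needed, we may take an eigenvalue $\lambda$
whose real part is maximal and positive. Let $Z\in\mathfrak h_\C$ be an
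eigenvector. The bracket $[Z,\overline Z]$ is either zero or an eigenvector
with eigenvalue $2\operatorname{Re}\lambda$, so it is zero. We can take for $V$
the real span of $\operatorname{Re}Z$ and $\operatorname{Im}Z$.

Suppose now that all eigenvalues of all $\ad X$ are purely imaginary. Then a
Levi factor of $\mathfrak h$ is compact. Let $\mathfrak r$ be the radical and
let $\mathfrak n$ be the nilradical. If $\mathfrak n$ is not abelian, choose
$Z$ in its second center but not in its center, and $X\in\mathfrak n$ with
$[X,Z]\neq0$. The span $V$ of $Z$ and $[X,Z]$ then has the required properties.
If $\mathfrak n$ is abelian but not central in $\mathfrak h$, take
$V=\mathfrak n$ and any $X$ with $[X,\mathfrak n]\neq0$. Finally, $\mathfrak n$
cannot be central. If it were, the inclusion
$[\mathfrak h,\mathfrak r]\subset\mathfrak n$ would make $\mathfrak r$
nilpotent. Then $\mathfrak r=\mathfrak n$ would be central, and $\mathfrak h$
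would be compact.
\end{proof}

\begin{prop}\label{prop:lie}
Let $G$ be a Lie group, let $B$ be a quotient of $C^*(G)$, and let
$U\colon G\to M(B)$ be the canonical unitary representation. If the Lie algebra
of $H=G/\ker U$ is not compact, then $B$ contains a nonzero movable element.
\end{prop}

\begin{proof}
Regard $U$ as an injective representation of $H$, and take $V$ and $X$ as in
Lemma~\ref{lem:lie}. The representation $v\mapsto U(\exp v)$ of the vector
group $V$ integrates to a nondegenerate homomorphism
$\rho\colon C_0(V^*)\to M(B)$. Its extension to $C_b(V^*)$ sends the function
$\xi\mapsto e^{i\xi(v)}$ to $U(\exp v)$. Put $W_t=U(\exp tX)$, and let $\phi_t$
be the transpose of $e^{t\ad X}|_V$. Then
$W_t\rho(f)W_t^*=\rho(f\circ\phi_t)$.

The fixed points of this flow on $V^*$ are the functionals which annihilate
$[X,V]$. If $\rho$ vanished on the complement of the fixed points, we would
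have $U(\exp v)=1$ for all $v$ in the nonzero subspace $[X,V]$, contradicting
injectivity. So Proposition~\ref{prop:tube} applies.
\end{proof}

\begin{thm}\label{thm:groups}
Let $G$ be an almost connected locally compact group, and let $A$ be $C^*(G)$
or any of its quotients. Then
\[
 s(A)\leq\sr(A)\leq\max\{2,s(A)\},\qquad
 r(A)\leq\RR(A)\leq\max\{1,r(A)\}.
\]
\end{thm}

\begin{proof}
Let $B$ be a quotient of $A$ with an infinite dimensional irreducible
representation $\pi$. By Corollary~\ref{cor:criterion}, it suffices to find a
nonzero movable element in $B$.

Assume first that $G$ is a Lie group, so that it has finitely many components.
Let $H$ be as in Proposition~\ref{prop:lie}, and suppose that its Lie algebra
is compact. The irreducible representations of the identity component
$H_0\cong\R^j\times K$ are then finite dimensional. The finite group $H/H_0$
acts on the commutant $\pi(H_0)'$ and fixes only the scalars, so this commutant
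is finite dimensional. Thus $\pi|_{H_0}$ is a finite direct sum of irreducible
representations, contradicting the choice of $\pi$. Hence
Proposition~\ref{prop:lie} provides the required element.

In general, the Gleason--Yamabe theorem gives arbitrarily small compact normal
subgroups $K$ such that $G/K$ is a Lie group with finitely many components.
Averaging over $K$ defines a central projection $p_K\in M(B)$, and these
projections converge strictly to $1$. So $\pi(p_K)=1$ for some $K$. The direct
summand $p_KB$ is a quotient of $C^*(G/K)$ with an infinite dimensional
irreducible representation, and therefore contains a nonzero movable element.
This element is also movable in $B$, since $r^*(c+a)=r^*(c+p_Ka)$ for
$r\in p_KB$, $c\in\C$ and $a\in B$.
\end{proof}

For a connected locally compact group $G$, let $N(G)$ be the intersection of
the kernels of its finite dimensional unitary representations. By the
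Freudenthal--Weil theorem (\cite[16.4.6]{Dixmier}), we have
$G/N(G)\cong\R^k\times K$ with $K$ compact. Every continuous homomorphism
$G\to\R$ vanishes on $N(G)$, so $k=\dim\Hom(G,\R)$.

\begin{cor}\label{cor:connected}
Let $G$ be a noncompact connected locally compact group, and let
$k=\dim\Hom(G,\R)$. Then
\[
 \RR(C^*(G))=\max\{1,k\}.
\]
Moreover, $\sr(C^*(G))=\lfloor k/2\rfloor+1$ if $k\geq2$, and
$\sr(C^*(G))\leq2$ if $k\leq1$.
\end{cor}

\begin{proof}
All finite dimensional representations of $C^*(G)$ factor through the quotient
$C_0(\R^k)\otimes C^*(K)$. So each $\Prim_n(C^*(G))$ is a disjoint union of
copies of $\R^k$, and $\Prim_1(C^*(G))$ is not empty. Hence $r(C^*(G))=k$ and
$s(C^*(G))=\lfloor k/2\rfloor+1$. Now apply Theorem~\ref{thm:groups}, together
with Kaniuth's theorem that the $C^*$-algebra of a connected group has real
rank zero only if the group is compact (\cite{Kaniuth}).
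\end{proof}

The next corollary removes the type~I hypothesis from the formula of Sudo and
Takai \cite{ST2}. The lower bound is due to them, and we include the short
argument.

\begin{cor}\label{cor:solvable}
Let $G$ be a nontrivial connected, simply connected solvable Lie group, and let
$k=\dim(G/[G,G])$. Then $\RR(C^*(G))=k$ and
\[
 \sr(C^*(G))=\max\big\{\lfloor k/2\rfloor+1,\ \min\{2,\dim G\}\big\}.
\]
\end{cor}

\begin{proof}
Here $k\geq1$. In view of Corollary~\ref{cor:connected}, it remains to show
that $\sr(C^*(G))>1$ when $k=1$ and $\dim G\geq2$. In that case
$\mathfrak n=[\mathfrak g,\mathfrak g]$ is nonzero and nilpotent. Any
$X\notin\mathfrak n$ acts surjectively, hence invertibly, on
$\mathfrak n/[\mathfrak n,\mathfrak n]$. Passing to an irreducible quotient $V$
of this module, we see that $C^*(G)$ has a quotient $C_0(V^*)\rtimes\R$, where
$\dim V\leq2$ and the flow is linear with nonzero eigenvalues.

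If the eigenvalues are purely imaginary, this quotient has an ideal isomorphic
to $C_0((0,\infty)\times\T)\otimes\mathcal K$, whose stable rank is $2$.
Otherwise, the closure of a nonzero orbit is a half-open interval. The
associated crossed product is an extension of $C_0(\R)$ by $\mathcal K$, and
has trivial $K$-theory by Connes' Thom isomorphism. The index map of the
extension is therefore nonzero, which rules out stable rank one.
\end{proof}

Finally, for Lie groups with any number of components, the problem reduces to
the case in which the identity component is of the form $\R^k\times K$.

\begin{cor}
Let $G$ be a Lie group with identity component $G_0$, and let $N=N(G_0)$. Then
\begin{align*}
 \max\{2,\sr(C^*(G))\}&=\max\{2,\sr(C^*(G/N))\},\\
 \max\{1,\RR(C^*(G))\}&=\max\{1,\RR(C^*(G/N))\}.
\end{align*}
\end{cor}

\begin{proof}
The subgroup $N$ is closed and normal in $G$, and $C^*(G/N)$ is a quotient of
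$C^*(G)$. Let $B$ be a quotient of $C^*(G)$ with no nonzero movable element. By
Proposition~\ref{prop:lie}, the identity component of $G/\ker U$ has the form
$\R^j\times K$, so its points are separated by finite dimensional unitary
representations. Hence $N\subset\ker U$, and $B$ is a quotient of $C^*(G/N)$.
The result follows from Proposition~\ref{prop:reduce}.
\end{proof}

\end{document}
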